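\documentclass[11pt,aps,amssymb,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Stable and splitting thin shells as limits of smooth spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine which dynamical thin shells are limits of smooth solutions of Einstein equations with spherical, planar or hyperbolic symmetry, in any dimension $D\geq4$ and with any cosmological constant. We prove the conjecture of Ramirez that a shell which is unstable against separation of its constituents is not such a limit, provided the matter is not under large tension, and we show that this proviso cannot be dropped. Then we obtain a necessary and sufficient condition for collisionless matter with an arbitrary bounded distribution of angular momenta. When it holds strictly, all nearby smooth Einstein--Vlasov data remain thin and follow the junction conditions. Finally, we show that when a shell loses stability the smooth solutions converge to one definite splitting solution, which restores uniqueness in the evolution.
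\end{abstract}

\maketitle

\section{Introduction}

Thin shells \cite{Israel} are the simplest concentrated sources for which Einstein equations make distributional sense \cite{GT}. In most applications they stand for a layer of matter whose thickness has been neglected. It is then natural to ask two questions. Given a thin shell solution, are there smooth solutions that stay close to it? And if several thin solutions share the same initial data, which one do the smooth solutions follow?

Gleiser and Ramirez \cite{GR1} found that a shell of counter-rotating particles may be unstable against the escape of single particles, or against a division into two shells. Ramirez \cite{R} extended the second analysis to two arbitrary non-interacting constituents in $D=n+2$ dimensions. By comparing the accelerations of two infinitesimally separated shells, he obtained the stability condition
\begin{equation}\label{beta}
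\beta\equiv\kappa^2\rho^2R^{n+1}\big(n(\alpha_1+\alpha_2+1)-1\big)-2n^3(M_{II}-M_I)(\alpha_2-\alpha_1)>0 .
\end{equation}
Here $R$ is the radius, $\rho$ the surface density, $\alpha_i$ the pressure to density ratios of the constituents, and $M_I,M_{II}$ the masses at both sides. He noted that an unstable shell has infinitely many evolutions, and conjectured that it is not a limit of thick configurations.

Condition (\ref{beta}) compares thin solutions with each other at one instant. The results we know that relate timelike shells to smooth collisionless matter concern static configurations \cite{And,GR2}. For moving dust shells there are formal expansions in the thickness \cite{KM}. Smith \cite{Smith} recently constructed dust shells that form from smooth dust data, and conjectured that they can be approximated by Einstein--Euler solutions. Einstein--Vlasov approximations are known for certain extended dust bodies \cite{KU,AR}.

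In this work we turn (\ref{beta}) into statements about the full nonlinear evolution of smooth matter. We prove the following.
\begin{itemize}
\item[(A)] The conjecture of \cite{R} holds for any matter model that satisfies the dominant energy condition and a bound on its tensions. Without such a bound it is false.
\item[(B)] A collisionless shell that satisfies (\ref{beta}), uniformly for every division of its particles into two groups, is nonlinearly stable on compact time intervals within the symmetric Einstein--Vlasov system.
\item[(C)] The non-strict form of this criterion is necessary and sufficient for a collisionless shell to be a limit of smooth solutions.
\item[(D)] When a shell with finitely many species loses stability in a non-degenerate way, all nearby smooth solutions follow the same splitting solution. For two species it is the ``soft'' splitting of \cite{GR1,R}.
\end{itemize}
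The shells need not be light, slow or outside horizons.

\subsubsection*{Outline}

In Section \ref{setup} we write the field equations in a gauge that survives the thin shell limit. In Section \ref{necessary} we prove (A). In Section \ref{vlasov} we derive an energy estimate for collisionless matter and obtain (B) and (C). In Section \ref{split} we apply the same estimate to splitting shells and obtain (D). We discuss the method and its scope in Section \ref{discussion}, and summarize in Section \ref{concluding}.

\section{Thick and thin shells in $D=n+2$ dimensions}
\label{setup}

In gaussian coordinates based on a symmetric timelike hypersurface the metric reads
\begin{equation}\label{metric}
ds^2=-N(\tau,z)^2d\tau^2+dz^2+r(\tau,z)^2d\Sigma_k^2 ,
\end{equation}
where $d\Sigma^2_k$ has dimension $n\geq2$ and curvature $k=0,\pm1$. We call $e,j,q,P$ the energy density, energy flux, radial pressure and tangential pressure in the associated orthonormal frame. We set $\kappa_n=\kappa/n$, $c=(n-1)/n$ and
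\[
h(r,r_z,U)=\frac{n-1}{2r}(k-r_z^2+U^2)-\frac{\Lambda r}{n},\qquad \tilde h=\frac{\partial h}{\partial r}-\frac{n-1}{r}h .
\]
Einstein equations $G_{ab}+\Lambda g_{ab}=\kappa T_{ab}$ are equivalent to the ordinary differential equations in $z$
\begin{equation}\label{ode}
r_{zz}=h-\kappa_nre,\qquad U_z=\kappa_nrj,\qquad N_{zz}=N\big[\tilde h+\kappa\big(P+c(e-q)\big)\big],
\end{equation}
together with
\begin{equation}\label{XY}
X\equiv r_\tau-NU=0,\qquad Y\equiv U_\tau-N_zr_z+Nh+\kappa_nNrq=0 .
\end{equation}
Conservation of a stress-energy tensor reads
\begin{eqnarray}
\partial_\tau(r^ne)+\partial_z(Nr^nj)&=&-r^nN_zj-nr^{n-1}r_\tau P,\label{cons1}\\
\partial_\tau(r^nj)+\partial_z(Nr^nq)&=&-r^nN_ze+nNr^{n-1}r_zP.\label{cons2}
\end{eqnarray}
If we assume only (\ref{ode}), (\ref{cons1}) and (\ref{cons2}), with $U$ as an independent unknown, direct differentiation gives
\begin{equation}\label{prop}
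\begin{split}
X_{zz}&=\Big[\frac{\partial h}{\partial r}+\kappa_n\big((n-1)e+nP\big)\Big]X+\frac{n-1}{r}(UY-r_zX_z),\\
Y_z&=-(n-1)\kappa_n jX .
\end{split}
\end{equation}
Hence (\ref{XY}) holds everywhere if it holds near one value of $z$.

In vacuum, $r_z^2-U^2=F(r)\equiv k-2M/r^{n-1}-2\Lambda r^2/(n(n+1))$. Consider a thin shell at $z=0$, with proper time $\tau\in[0,T]$, radius $R(\tau)>0$, surface density $\rho>0$ and surface pressure $p$. It separates the vacuum regions $I$ ($z<0$) and $II$ ($z>0$). Equations (\ref{ode}) give the jumps of $r_z$ and $N_z$. Their mean values follow from the jump of $F$ and from $Y=0$ on both sides. The result at $z=0^\pm$ is
\begin{equation}\label{junction}
r_z^\pm=\frac{\kappa_nR\rho}{2}(\gamma\mp1),\qquad N_z^\pm=\frac\kappa2\big(\gamma p\pm(p+c\rho)\big),\qquad
\gamma\equiv\frac{2n^2(M_{II}-M_I)}{\kappa^2\rho^2R^{n+1}} .
\end{equation}
The motion is given by the usual equations,
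\begin{eqnarray}
\dot R^2&=&\tfrac14\kappa_n^2\rho^2R^2(\gamma^2+1)-\tfrac12(F_I+F_{II})\equiv-2V(R),\label{motion}\\
\ddot R&=&\tfrac14\kappa\kappa_nR\rho\big(p+\tfrac12c\rho\big)(\gamma^2-1)-\frac{n-1}{2R}(k+\dot R^2)+\frac{\Lambda R}{n}.\label{accel}
\end{eqnarray}
For a shell with two constituents we define
\begin{equation}\label{DI}
\Delta=\gamma(p_2\rho_1-p_1\rho_2),\qquad I=c\rho_1\rho_2+p_1\rho_2+p_2\rho_1 .
\end{equation}
Then $\rho_1\rho_2\beta=n\kappa^2\rho^2R^{n+1}(I-\Delta)$, so (\ref{beta}) means $\Delta<I$.

We say that a sequence of smooth solutions (\ref{metric}) on $[0,T]\times[-\delta,\delta]$, labeled by $\epsilon\to0$, {\it concentrates} on the shell if
\begin{itemize}
\item[$(i)$] $(r,N,r_z,U,N_z)$ at $z=-\delta$ converge uniformly to their values in region $I$;
\item[$(ii)$] $|j|,|q|,|P|\leq e$, and at all times $\int e\,dz\leq C$ and $\int_{|z|>\epsilon}e\,dz\leq\epsilon$.
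\end{itemize}
Throughout the paper $C$ and $c_0$ denote positive constants independent of $\epsilon$. Condition $(i)$ also fixes the gauge. By continuous dependence in (\ref{ode}), we may decrease $\delta$ without affecting $(i)$.

No assumption on the metric inside the layer is needed. As long as $r/R$ and $N$ lie in $[1/2,2]$ and $|r_z|,|U|,|N_z|\leq K_0$, the integrals of the matter terms in (\ref{ode}) are bounded independently of $K_0$, while those of $h$ and $N\tilde h$ are at most $C(K_0)\delta$. Choosing first $K_0$ large and then $\delta$ small, a continuity argument gives
\begin{equation}\label{bounds}
|r_z|+|U|+|N_z|\leq C,\qquad r/R,\ N\in[1/2,2]
\end{equation}
on the whole strip. In particular, the coordinates do not degenerate.

\section{Stability against separation as a necessary condition}
\label{necessary}

Consider a concentrating sequence whose matter consists of two separately conserved constituents. Suppose that $\int e_i\,dz\to\rho_i$ and $\int P_i\,dz\to p_i$ as distributions in $\tau$, where $\rho_i$ and $p_i$ are continuous and add up to $\rho$ and $p$. We assume no equation of state, but only
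\begin{equation}\label{energycond}
|j_i|,|q_i|,|P_i|\leq e_i,\qquad q_i\geq-C,\qquad P_i\geq-\frac{n-1}{2n}\,e_i .
\end{equation}
These hold for any matter with non-negative pressures that satisfies the dominant energy condition.

Gronwall's inequality for (\ref{ode}) on $[-\delta,-\epsilon]$ shows that $(r,N,r_z,N_z)$ at $z=-\epsilon$ converge uniformly to $(R,1,r_z^-,N_z^-)$. By (\ref{bounds}), $r\to R$ and $N\to1$ uniformly in the layer $|z|\leq\epsilon$. In the rest of this Section, integrals without limits are taken over this layer.

Let $\chi(z)$ be a cutoff supported in $(-\delta,\delta)$ and equal to one near $z=0$. We use the conservation laws of each constituent in three ways.

First, integrating (\ref{cons1}) against $\chi$ shows that $\int_{-\delta}^\delta\chi r^ne_i\,dz$ is uniformly Lipschitz in $\tau$. Therefore $\int e_i\,dz\to\rho_i$ {\it uniformly}.

Second, integrating (\ref{cons1}) and (\ref{cons2}) against $z\chi$ shows that $\int Nr^nj_i\,dz$ and $\int Nr^nq_i\,dz$ both have the form $\partial_\tau O(\epsilon)+O(\epsilon)$. They tend to zero as distributions. Since $q_i\geq-C$, it follows that
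\begin{equation}\label{virial}
\int|q_i|\,dz\to0\quad\mbox{in }L^1_{loc}(0,T).
\end{equation}

Third, integrating (\ref{cons2}) against $\chi$ and using the previous step, we get
\begin{equation}\label{balance}
\int\Big(-N_ze_2+\frac{n r_z}{R}P_2\Big)dz\to0\quad\mbox{as a distribution in }\tau .
\end{equation}

Inside the layer, (\ref{ode}) and (\ref{virial}) give
\[
N_z=N_z^-+\kappa\int_{-\epsilon}^z(P+ce)\,dz'+o(1),\qquad r_z=r_z^--\kappa_nR\int_{-\epsilon}^ze\,dz'+o(1),
\]
where the supremum in $z$ of the errors tends to zero in $L^1_{loc}(0,T)$. We define
\[
k_{il}(z,z')=c\,e_i(z)e_l(z')+e_i(z)P_l(z')+P_i(z)e_l(z').
\]
Substituting in (\ref{balance}) and using (\ref{junction}), we obtain
\begin{equation}\label{limit}
\iint_{z'<z}(k_{22}+k_{21})\,dz\,dz'\to\tfrac12\big(\Delta+I+c\rho_2^2+2\rho_2p_2\big).
\end{equation}
Each term of the unrestricted integral $\iint k_{il}$ is the product of a uniformly convergent factor and a bounded weakly convergent one, so it passes to the limit. Since $k_{22}$ is symmetric, it contributes $(c\rho_2^2+2\rho_2p_2)/2$ to (\ref{limit}). By (\ref{energycond}) we have $k_{21}\geq0$, so its contribution lies between $0$ and $\lim\iint k_{21}=I$. Hence $0\leq(\Delta+I)/2\leq I$, that is, $|\Delta|\leq I$. We have proved the following.

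\medskip
\noindent{\bf (A)} {\it If a two-component shell is the limit of smooth solutions satisfying (\ref{energycond}), then $\beta\geq0$ at all times, for both labelings of the constituents. A shell with $\beta<0$ at some instant is not such a limit on any time interval containing that instant.}

\subsubsection*{\textbf{An example with large tension}}

The last inequality in (\ref{energycond}) cannot be omitted. Take $k=1$, $\Lambda=0$, $N=N(z)$ and $r=N\cosh\tau$, with $N=1-|z|$ for $|z|\geq\epsilon$ and $N_z=-\sin\vartheta(z/\epsilon)$. Here $\vartheta$ is smooth, odd, concave on $[0,\infty)$ and equal to $\pi/2$ on $[1,\infty)$. With $\psi=(1-N_z^2)/N^2$, the field equations give
\[
\kappa_ne=-\frac{N_{zz}}{N}+\frac{n-1}{2}\psi,\qquad \kappa_nq=-\frac{n+1}{2}\psi,\qquad j=0,\qquad P=-e .
\]
The radial pressure is bounded. The dominant energy condition reduces to $N\vartheta'\geq\epsilon\cos\vartheta$, which holds for $\epsilon\leq1/2$ because $\vartheta'\geq\pi/2-|\vartheta|\geq\cos\vartheta$.

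These solutions concentrate on a wall with $p=-\rho$ and $M_I=M_{II}=0$. The two halves $T_{ab}/2$ are separately conserved, and for them $\alpha_1=\alpha_2=-1$ and $\beta<0$. In this way, {\it the conjecture fails if only the dominant energy condition is imposed}.

\section{Collisionless shells}
\label{vlasov}

We now consider particles of unit mass, radial momentum $w$ and angular momentum $\mathbf L\in\mathbb R^n$, with $L=|\mathbf L|\leq L_*$. We write
\[
m=\sqrt{1+L^2/r^2},\qquad E=\sqrt{m^2+w^2},\qquad u=\frac wE,\qquad\alpha=\frac{L^2}{n(r^2+L^2)} .
\]
The distribution $f(\tau,z,w,\mathbf L)\geq0$ is invariant under rotations of $\mathbf L$. It is constant along the flow of the Hamiltonian $NE$,
\begin{equation}\label{char}
\dot z=Nu,\qquad\dot w=-N_zE+\frac{Nr_zL^2}{r^3E},\qquad \dot L=0 .
\end{equation}
Its stress-energy tensor, which is conserved in any metric (\ref{metric}), is
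\begin{equation}\label{moments}
r^n(e,j,q,P)=\int\Big(E,\;w,\;\frac{w^2}{E},\;\frac{m^2\alpha}{E}\Big)f\,dw\,d^n\mathbf L .
\end{equation}
The total number $\nu=\int f\,dz\,dw\,d^n\mathbf L$ and the probability distribution $\mu$ of $L$ are constants of the motion.

\subsection{A criterion for arbitrary distributions of angular momentum}

A collisionless thin shell is specified by $\nu$, $\mu$ and a solution of (\ref{motion}) and (\ref{accel}). The particles with $L$ in a Borel set $A$ contribute
\[
\rho_A=\frac{\nu}{R^n}\int_Am\,d\mu,\qquad p_A=\frac{\nu}{R^n}\int_Am\alpha\,d\mu
\]
to $\rho$ and $p$, with $r=R$. These functions are analytic in $R$, so $R(\tau)$ is analytic. We call $\Delta(A)$ and $I(A)$ the quantities (\ref{DI}) when $A$ is constituent 2 and its complement is constituent 1. The shell will be called {\it stable} if
\begin{equation}\label{criterion}
\Delta(A)\leq\theta I(A)\quad\mbox{for all }A\mbox{ and all }\tau\in[0,T]
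\end{equation}
holds with $\theta=1$, and {\it strictly stable} if it holds with some $\theta<1$.

This is easy to check. Shells with a single value of $L$, dust included, are strictly stable. So are shells with $|\gamma|\leq1$, with $\theta=1/n$, because $0\leq\alpha<1/n$. If $\gamma>1$, then $I-\Delta$ decreases with $p_A$ at fixed $\rho_A$, so the worst case is to fill $A$ with the largest values of $L$. Moreover, $I-\Delta$ is concave while an atom of $\mu$ is being filled. It is therefore enough to test half-lines $A$, which for $J$ species gives $J-1$ inequalities. For $\gamma<-1$ one takes complements.

We say that the shell is an {\it Einstein--Vlasov limit} if there are smooth solutions that concentrate on it, with $\nu_\epsilon\to\nu$ and $\mu_\epsilon\to\mu$ weakly. Such a shell must be stable. Indeed, for smooth $0\leq\zeta\leq1$, the constituents $\zeta(L)f$ and $(1-\zeta(L))f$ are separately conserved and satisfy (\ref{energycond}). The derivation of (\ref{virial}) did not use the convergence of $\int e_i\,dz$ or $\int P_i\,dz$. Since $0\leq E-m\leq w^2/E$, it allows us to replace $E$ by $m$ in these integrals, which then converge to the corresponding surface quantities. We apply Section \ref{necessary} and let $\zeta$ tend to the indicator function of $A$ in $L^1(\mu)$.

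The rest of this Section is devoted to the converse.

\subsection{Smooth solutions near a shell}
\label{smooth}

We fix a shell, and prescribe at $z=-\delta$ the values of $(r,N,r_z,U,N_z)$ in its region $I$. We label the particles by the points $\omega$ of a probability space, so that a configuration consists of $\nu$ and functions $(z,u,L)(\omega)$, with $|z|<\delta$ and $|u|\leq3/4$. A prime denotes evaluation at the particle $\omega'$; for instance, $r'=r(\tau,z(\omega'))$. Equations (\ref{ode}) become
\begin{equation}\label{fields}
\begin{split}
r_z(z)&=r_z(-\delta)+\int_{-\delta}^zh\,dz-\kappa_n\nu\int_{z'<z}r'^{\,1-n}E'\,d\omega',\\
U(z)&=U(-\delta)+\kappa_n\nu\int_{z'<z}r'^{\,1-n}E'u'\,d\omega',\\
N_z(z)&=N_z(-\delta)+\int_{-\delta}^zN\tilde h\,dz+\kappa\nu\int_{z'<z}N'r'^{\,-n}E'(1-u'^2)(c+\alpha')\,d\omega' .
\end{split}
\end{equation}
The particle integrals contain no derivatives of the metric, so they also make sense for concentrated configurations.

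Regard the right hand side as a map on triples $(r_z,U,N_z)$ bounded by $K_0$, with $r$ and $N$ obtained by integration. As in (\ref{bounds}), it preserves this set for $K_0$ large and $\delta$ small. A change of size $\eta$ in $L^1(dz)$ changes the image by at most $C\eta$ uniformly, and hence by $2C\delta\eta$ in $L^1(dz)$. The map is then a contraction for small $\delta$, and (\ref{fields}) has a unique solution, which obeys (\ref{bounds}). From now on $\delta$ is fixed.

For a second configuration, denoted by bars, we define
\[
d_\omega=|z-\bar z|+|u-\bar u|+|L-\bar L|,\qquad d=|\nu-\bar\nu|+\int d_\omega\,d\omega .
\]
Step functions located at $z'$ and $\bar z'$ differ by $|z'-\bar z'|$ in $L^1(dz)$. The two contractions therefore differ by at most $Cd$, and so
\begin{equation}\label{lip}
\|(r,N)-(\bar r,\bar N)\|_{L^\infty(dz)}+\|(r_z,U,N_z)-(\bar r_z,\bar U,\bar N_z)\|_{L^1(dz)}\leq Cd .
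\end{equation}
If the values at $z=-\delta$ also differ, their difference is added to $d$. The same argument applies if configurations are described by $w$, with $|w|\leq1$, instead of $u$.

Now let $f_0$ be smooth, with compact support in the box $|z|<\delta$, $|w|<1$. Starting from $f^{(0)}=f_0$, we compute the fields of $f^{(l)}$ from (\ref{fields}), and transport $f_0$ with (\ref{char}) to get $f^{(l+1)}$. This preserves $\nu$ and $\sup f$. By (\ref{bounds}), the supports stay in the box for a time that depends only on their initial distance to its boundary.

If the iterates are bounded in $C^i$ with respect to $(z,w,\mathbf L)$, then by (\ref{ode}) the vector fields (\ref{char}) are bounded in $C^{i+1}$, and hence so are the iterates. They are thus bounded in every $C^i$. Gronwall's inequality in $z$ and the transport equation give
\[
\|f^{(l+1)}-f^{(l)}\|_\infty(\tau)\leq C(f_0)\int_0^\tau\|f^{(l)}-f^{(l-1)}\|_\infty\,d\tau' .
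\]
The iterates converge to a solution, and the same estimate gives uniqueness. Smoothness in $\tau$ follows from the equations. Near $z=-\delta$ the solution coincides with region $I$, so (\ref{prop}) yields (\ref{XY}). We conclude that {\it $f_0$ generates a unique smooth Einstein--Vlasov solution, which continues up to $\tau=T$ unless its support approaches the boundary of the box}. Beyond $z=\pm\delta$ it is extended by vacuum metrics, by Birkhoff's theorem.

Using $r_\tau=NU$, equations (\ref{char}) give
\[
\dot u=(1-u^2)\Big[-N_z+\frac{nN\alpha}{r}(r_z+uU)\Big].
\]
We insert (\ref{fields}) and write the step function as $(1+\sigma)/2$, with $\sigma=\sgn(z-z')$. Then
\begin{equation}\label{eom}
\dot z=Nu,\qquad\dot u=\mathcal F-\frac1E\int G\,\sigma\,d\omega' ,
\end{equation}
where $\mathcal F$ is the expression for $\dot u$ with the step function replaced by $1/2$ in the particle integrals, and
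\begin{equation}\label{G}
G(\omega,\omega')=\frac{\kappa\nu}{2}\,\frac{EE'}{r'^{\,n}}(1-u^2)\Big[N'(1-u'^2)(c+\alpha')+N\alpha\frac{r'}{r}(1-uu')\Big].
\end{equation}
Both $\mathcal F$ and $G$ are defined for every configuration. We need three properties:
\begin{gather}
c_0\leq G\leq C,\label{P1}\\
|\mathcal F-\bar{\mathcal F}|+|E-\bar E|\leq C(d_\omega+d),\qquad|G-\bar G|\leq C(d_\omega+d_{\omega'}+d),\label{P2}\\
|G(\omega,\omega')-G(\omega',\omega)|\leq C\big(|z-z'|+|u-u'|\big).\label{P3}
\end{gather}
The first holds because $c>0$. The second follows from (\ref{lip}), since $r_z$ and $U$ enter $\mathcal F$ only through boundary values and integrals over $z$. The third holds because $r$ and $N$ are Lipschitz in $z$, and (\ref{G}) is symmetric when $z=z'$ and $u=u'$, {\it whatever the values of $L$ and $L'$}.

Applying (\ref{lip}) to the configurations at two times shows in addition that $N$, $E$ and $G$ are Lipschitz in $\tau$ along the trajectories. None of these constants depends on the thickness of the layer.

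\subsection{An energy estimate}
\label{energy}

For two particles of the same thin shell the sign in (\ref{eom}) is undetermined. We define a {\it thin motion} as a family of configurations $(\bar\nu,\bar z,\bar u,\bar L)$, with $|\bar z|\leq\delta/2$ and $|\bar w|\leq1/2$, that starts from $\bar z=\bar u=0$ and solves (\ref{eom}) with $\sigma$ replaced by a function $s(\tau,\omega,\omega')$. This function must be antisymmetric and Lipschitz in $\tau$, with $|s|\leq1$, and must equal $\sgn(\bar z-\bar z')$ when $\bar z\neq\bar z'$. We also require
\begin{equation}\label{s}
s\,(\bar u-\bar u')=|\bar u-\bar u'|,\qquad-C(1-s)\leq\dot s\leq C(1+s).
\end{equation}
The first condition says that different shells recede from each other. The second allows $s$ to reach $\pm1$, but not to leave those values.

We say that smooth data $f_0$ are {\it $\epsilon$-close} to the shell if their particles can be labeled so that
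\begin{equation}\label{close}
|z|\leq\epsilon,\qquad|u|,\ |L-\bar L|,\ |\nu-\bar\nu|\leq\sqrt\epsilon\qquad\mbox{at }\tau=0 .
\end{equation}
Here $\bar\nu$ is the particle number of the shell, and $\bar L(\omega)$ has its distribution $\mu$. Mollification produces such data. The profile of $f_0$ inside the layer is arbitrary, and need not be near any equilibrium.

The forces on the smooth and thin configurations differ at order one, since $\sigma-s$ is not small. The idea is to compensate the work of this difference with a potential energy. We put $\xi=N(u-\bar u)$ and
\[
K=\tfrac12EN(u-\bar u)^2+(z-\bar z)^2+\epsilon,\qquad\Phi=G(\sigma-s)(z-z'),
\]
\[
\mathcal H=\int K\,d\omega+\frac12\iint\Phi\,d\omega\,d\omega' ,
\]
where $E$, $N$ and $G$ belong to the smooth solution. Note that $\Phi=G|\sigma-s||z-z'|\geq0$, $d_\omega^2\leq CK$ and $d^2\leq C\mathcal H$. Initially $K,\Phi\leq C\epsilon$. All these quantities are Lipschitz in $\tau$, and we differentiate them almost everywhere.

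By (\ref{eom}), (\ref{lip}) and (\ref{P2}),
\[
\dot z-\dot{\bar z}=O(d_\omega+d),\qquad \dot u-\dot{\bar u}=-\frac1E\int G(\sigma-s)\,d\omega'+O(d_\omega+d).
\]
Therefore
\begin{equation}\label{Kdot}
\dot K\leq-\xi\int G(\sigma-s)\,d\omega'+C(K+\mathcal H).
\end{equation}

Next we differentiate $\Phi=G\,(|z-z'|-s(z-z'))$. The term with $\dot G$ is at most $C\Phi$ by (\ref{P1}). So is the term with $\dot s$, by the second condition in (\ref{s}). In the remaining term we write
\[
\dot z-\dot z'=\xi-\xi'+N(\bar u-\bar u')+(N-N')\bar u' .
\]
Since $|N-N'|\leq C|z-z'|$, the last piece also contributes at most $C\Phi$. The first condition in (\ref{s}) gives $(\sigma-s)(\bar u-\bar u')=-|\sigma-s||\bar u-\bar u'|$. Thus
\begin{equation}\label{Phidot}
\dot\Phi\leq G(\sigma-s)(\xi-\xi')-c_0|\sigma-s||\bar u-\bar u'|+C\Phi .
\end{equation}
Combining both inequalities,
\begin{equation}\label{Hdot}
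\dot{\mathcal H}\leq C\mathcal H-\frac12\iint G(\sigma-s)(\xi+\xi')-\frac{c_0}2\iint|\sigma-s||\bar u-\bar u'| .
\end{equation}
The factor $(\sigma-s)(\xi+\xi')$ is antisymmetric, so only the antisymmetric part of $G$ contributes to the middle term. By (\ref{P3}), its absolute value is at most
\[
C\iint|\sigma-s|\big(|z-z'|+|\xi|+|\xi'|+|\bar u-\bar u'|\big)|\xi+\xi'|\leq C\mathcal H+C\sup_\omega|\xi|\iint|\sigma-s||\bar u-\bar u'| .
\]
As long as $\sup|\xi|$ stays below a small constant independent of $\epsilon$, the last term of (\ref{Hdot}) absorbs the last term here. Then $\dot{\mathcal H}\leq C\mathcal H$, and $\mathcal H\leq C\epsilon$.

To control individual particles, let $\mathcal E=K+\int\Phi\,d\omega'$. The terms containing $\xi$ in (\ref{Kdot}) and (\ref{Phidot}) cancel, and
\[
\dot{\mathcal E}\leq C(\mathcal E+\mathcal H)+C\int|\xi'|\,d\omega'\leq C\mathcal E+C\sqrt\epsilon .
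\]
Hence $\mathcal E\leq C\sqrt\epsilon$ and $|z-\bar z|+|\xi|\leq C\epsilon^{1/4}$ for almost every particle, which suffices because $f$ is continuous. For small $\epsilon$ this improves the assumed bound on $\xi$ and keeps the support away from the boundary of the box. By continuity, {\it the smooth solution exists on the whole time interval of the thin motion, and}
\begin{equation}\label{estimate}
\mathcal H\leq C\epsilon,\qquad\mathcal E\leq C\sqrt\epsilon,\qquad d\leq C\sqrt\epsilon .
\end{equation}

By (\ref{lip}), the metrics converge uniformly at the rate $\sqrt\epsilon$, and $(r_z,U,N_z)$ converge boundedly in $L^1(dz)$. The stress-energy tensors converge as measures. Equations (\ref{ode}) and (\ref{XY}) then pass to the limit, so every thin motion is a distributional solution of Einstein equations.

\subsection{Stable shells are thin shell limits}
\label{stable}

It remains to find $s$, which we take to depend on $\omega,\omega'$ only through the angular momenta. We drop the bars. For the single shell $z=u=0$, equations (\ref{junction}) and (\ref{G}) reduce (\ref{eom}) to
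\begin{equation}\label{flow}
\int G\,s\,d\mu'=\phi,
\end{equation}
with
\[
G=\frac{\kappa\nu}{2R^n}mm'(c+\alpha+\alpha'),\qquad\phi=m\mathcal F=\frac{\kappa\gamma}{2}m(\rho\alpha-p).
\]
We write $\phi(A)=\int_A\phi\,d\mu$ and $\langle A,B\rangle=\int_A\int_BG\,d\mu\,d\mu'$. Up to the common factor $\kappa R^n/2\nu$, the quantities $\phi(A)$ and $\langle A,A^c\rangle$ are precisely $\Delta(A)$ and $I(A)$.

We use two facts about (\ref{flow}). They hold for any bounded symmetric $G\geq c_0$ and any bounded $\phi$ of zero mean.

The first is a version of Gale's theorem on flows in networks \cite{Gale}: {\it if $\phi(A)\leq\theta\langle A,A^c\rangle$ for all $A$, there is an antisymmetric solution with $|s|\leq\theta$.} Indeed, for a bounded function $x(L)$,
\[
\int\phi\,x\,d\mu=\int\phi(\{x>t\})\,dt\leq\theta\int\big\langle\{x>t\},\{x\leq t\}\big\rangle\,dt=\frac\theta2\iint G|x-x'|\,d\mu\,d\mu' .
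\]
So $x-x'\mapsto\int\phi x\,d\mu$ is a functional of norm at most $\theta$ on a subspace of $L^1(G\,d\mu\,d\mu'/2)$. By the Hahn--Banach theorem it is represented by a function bounded by $\theta$. The antisymmetric part of that function solves (\ref{flow}).

The second is that {\it if $G$ and $\phi$ are Lipschitz in $\tau$, a solution $s_0$ at $\tau_0$ with $\sup|s_0|<1$ extends to nearby times as a Lipschitz solution with $\sup|s|<1$.} Indeed, $y=\phi-\int Gs_0\,d\mu'$ has zero mean and is $O(|\tau-\tau_0|)$, so we can take $s=s_0+(y-y')/G$.

For a strictly stable shell we glue these local solutions with a finite partition of unity in $\tau$. The result has $\sup|s|<1$, so (\ref{s}) holds and the shell is a thin motion. In this case $\Phi\geq c_0|z-z'|$. Since $|z|\leq\int|z-z'|\,d\omega'+\int|z'|\,d\omega'$, the estimate (\ref{estimate}) gives the following.

\medskip
\noindent{\bf (B)} {\it Let a collisionless shell be strictly stable on $[0,T]$. For small $\epsilon$, all $\epsilon$-close data generate smooth Einstein--Vlasov solutions on $[0,T]$. Their matter stays in $|z|\leq C\sqrt\epsilon$, their mean thickness $\iint|z-z'|\,d\omega\,d\omega'$ is at most $C\epsilon$, and their metric differs from that of the thin shell by at most $C\sqrt\epsilon$.}
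\medskip

Finally, we approximate any stable shell by strictly stable ones, using a parameter $\theta\uparrow1$.

If the shell is not static, we multiply $M_{II}-M_I$ by $\theta$ and keep $M_I+M_{II}$, $\nu$ and $\mu$ fixed. At each radius this multiplies $\Delta$ by $\theta$, leaves $I$ unchanged and, by (\ref{motion}), does not decrease $V$. We match $R$ and the sign of $\dot R$ at a time where $\dot R\neq0$. The new motion $R_\theta$ solves $\ddot R=-V_\theta'$ and converges to $R$ in $C^2$.

On a compact subinterval of $(0,T)$, and for $\theta$ near one, $R_\theta$ stays within the range $R([0,T])$. Indeed, if $R$ attains an extreme of this range in the subinterval, that extreme is a simple zero of $V$, and just beyond it $V_\theta\geq V>0$. The new shell is therefore strictly stable on the subinterval.

If the shell is static, we may assume $|\gamma|>1$. We keep $R$ and $\mu$, replace $\gamma$ by $\theta\gamma$, and increase $\nu$ so that $\rho^2(\gamma^2-1)$ is unchanged. The masses are fixed by the definition of $\gamma$ and by $V(R)=0$. The new shell is static by (\ref{accel}), and it is strictly stable.

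In both cases $\delta$ can be chosen independently of $\theta$. Applying (B) and taking a diagonal sequence, we complete the characterization.

\medskip
\noindent{\bf (C)} {\it A collisionless thin shell is an Einstein--Vlasov limit on every compact subinterval of $(0,T)$ if and only if $\Delta(A)\leq I(A)$ for all $A$ and all $\tau\in[0,T]$.}

\section{Splitting shells}
\label{split}

In this Section we find what the smooth solutions do when (\ref{criterion}) fails. We assume that $\mu$ is supported on finitely many values of $L$. The shell that continues without splitting is still used to define the coordinates, and $\Delta$ and $I$ refer to it.

Suppose that the species are divided into ordered groups, each with a common position $z_A$ and velocity $u_A$. Between different groups we set $s=\pm1$ according to the order. Within a group $G$ is symmetric, by (\ref{P3}). The unknown values of $s$ then cancel when (\ref{eom}) is averaged with the weight $E$:
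\begin{equation}\label{groups}
\dot z_A=Nu_A,\qquad\dot u_A\int_AE\,d\mu=\int_A\Big(E\mathcal F-\int_{A^c}Gs\,d\mu'\Big)d\mu .
\end{equation}
By (\ref{P2}), this is a Lipschitz system of ordinary differential equations. What remains of (\ref{eom}) is
\begin{equation}\label{inner}
\int_AGs\,d\mu'=E\mathcal F-\int_{A^c}Gs\,d\mu'-E\dot u_A\qquad\mbox{on }A .
\end{equation}
After normalizing $\mu$ on $A$, this has the form (\ref{flow}), with a right hand side of zero mean that is Lipschitz in $\tau$.

When the groups are at different positions, the metric is continuous and piecewise smooth. A thin motion of this kind solves Einstein equations distributionally, so it consists of shells that satisfy the junction conditions and are separated by vacuum regions.

\subsection{A shell that becomes unstable}
\label{onset}

Let $\Delta(S)<I(S)$ on $[0,\tau_c)$ for every nonempty proper set $S$ of species. Suppose that at $\tau_c>0$ equality holds for exactly one such set $A$, and that $\Delta(A)-I(A)$ changes sign there. For two species this only says that $\beta$ changes sign. We put $B=A^c$ and $t=\tau-\tau_c$. By analyticity,
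\[
\Delta(A)-I(A)=a\,t^l+O(t^{l+1}),\qquad a>0,\quad l\mbox{ odd}.
\]

For $t\leq0$ we take the single shell. For $t\geq0$ we solve (\ref{groups}) with $s=1$ on $A\times B$, starting from $z=u=0$. With $Z=|z_A|+|z_B|+|u_A|+|u_B|$, the equations read
\[
\dot u_A=\frac{\kappa}{2\rho_A}\big(\Delta(A)-I(A)\big)+O(Z),\qquad\dot u_B=-\frac{\kappa}{2\rho_B}\big(\Delta(A)-I(A)\big)+O(Z).
\]
Gronwall's inequality gives $Z=O(t^{l+1})$, so the first terms dominate. For small $t>0$ we have $u_A>0>u_B$ and $z_A>0>z_B$. The two shells recede, and they leave the original one with continuous velocity and acceleration.

We now construct $s$. For small $t\leq0$ we put $s=\Delta(A)/I(A)$ on $A\times B$, which is what (\ref{groups}) requires when $z=u=0$. This function increases to $1$ and stays equal to $1$ for $t\geq0$, so it satisfies (\ref{s}).

Within the groups we have to solve (\ref{inner}). At $\tau_c$ we have $\phi(A)=\langle A,B\rangle$. The remaining strict inequalities give, for nonempty proper subsets,
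\begin{align*}
\phi(S)-\langle S,B\rangle&<\langle S,A\setminus S\rangle,&&S\subset A,\\
\phi(S)+\langle S,A\rangle=\phi(A\cup S)-\langle A,B\setminus S\rangle&<\langle S,B\setminus S\rangle,&&S\subset B .
\end{align*}
There are finitely many subsets, so the two facts of Section \ref{stable} apply. They provide Lipschitz solutions of (\ref{inner}) with $\sup|s|<1$ in each group, on a two-sided neighborhood of $\tau_c$.

At earlier times the shell is strictly stable, and we glue this $s$ to that of Section \ref{stable} slightly before $\tau_c$. The splitting solution is then a thin motion on $[0,T_1]$, for some $T_1>\tau_c$.

\subsection{A shell that is initially unstable}
\label{initial}

Suppose instead that (\ref{criterion}) with $\theta=1$ already fails at $\tau=0$. With the values of $m$, $\phi$ and $G$ at that time, let $x(L)$ be the unique minimizer of the strictly convex function
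\begin{equation}\label{min}
\int\Big(\frac12mx^2-\phi x\Big)d\mu+\frac12\iint G|x-x'|\,d\mu\,d\mu' .
\end{equation}
It is characterized by $mx=\phi-\int Gs\,d\mu'$, for some antisymmetric $s$ with $|s|\leq1$ that equals $\sgn(x-x')$ when $x\neq x'$. It is not constant. Otherwise, averaging would give $x=0$, and then (\ref{flow}) would imply stability.

We take the level sets of $x$ as the groups, ordered by the value of $x$. We assume that $s$ can be chosen with $|s|<1$ within each group, which is automatic for two species. Equations (\ref{groups}) give
\[
u_A=x_A\tau+O(\tau^2),\qquad z_A=\tfrac12x_A\tau^2+O(\tau^3),
\]
so the shells recede in the prescribed order. The second fact of Section \ref{stable} solves (\ref{inner}) for small $\tau$. Again we have a thin motion on some $[0,T_1]$.

Applying (\ref{estimate}) to both constructions, we obtain our last result.

\medskip
\noindent{\bf (D)} {\it Under the assumptions of Section \ref{onset} or \ref{initial}, and for small $\epsilon$, all $\epsilon$-close data generate smooth solutions on $[0,T_1]$. Their metrics lie within $C\sqrt\epsilon$ of one and the same splitting solution. In the first case the shell splits into $A$ and $A^c$ exactly at $\tau_c$. In the second it splits at once into the level sets of the minimizer of (\ref{min}).}

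\subsubsection*{\textbf{An example of a selected splitting}}

Take $n=2$, $k=1$, $\Lambda=0$, $\kappa=8\pi$, $M_I=0$ and $M_{II}=4\pi\nu=1$. Let half of the particles have $L=0$ and the other half $L=10$. With $b=4\pi R^2\rho=(1+\sqrt{1+100/R^2})/2$, we get
\[
\gamma=\frac{2R}{b^2},\qquad\dot R^2=\Big(\frac1b+\frac{b}{2R}\Big)^2-1 .
\]
Since $1/b\geq1-25/R^2$, there are no turning points for $R\geq100$. The stability condition reads $(R+200/R)\,b^2\geq200$. Its left hand side increases with $R$ in this range, exceeds $200$ at $R=200$, and is smaller than $200$ at $R=190$. Hence every sufficiently thin smooth layer close to this shell, falling from $R=200$, separates into two layers. In the limit it does so at the critical radius between these two values.

\section{Discussion}
\label{discussion}

\subsection{Relation with methods of kinetic theory}

The functional $\mathcal H$ is a modulated energy, in the spirit of Brenier \cite{Brenier}. Lagrangian comparisons and a multivalued sign appear in Hauray's treatment of the one-dimensional Vlasov--Poisson system \cite{Hauray}, where the reference solution has bounded density. Convex analysis is also the standard tool for clusters of sticky particles \cite{BGSW}. Here the reference solution is itself concentrated, and the particles cross each other freely. What makes the comparison possible in general relativity is the approximate reciprocity (\ref{P3}), together with the favorable sign that receding shells produce in (\ref{Hdot}).

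\subsection{The initial value problem with concentrated sources}

It was suggested in \cite{R} that some principle coming from the matter model might select one evolution, as an entropy condition does for shock waves. Statement (D) establishes such a principle for collisionless matter: {\it the shell holds together while (\ref{criterion}) is satisfied, and splits as soon as it fails}. The solution that does not split, and those that split later, are excluded by (A) even if the approximating data are finely tuned.

\subsection{Scope of the results}

All our statements concern perturbations that preserve the symmetry, on compact time intervals with $R>0$. They say nothing about non-spherical modes, for which instabilities of fluid shells have been reported \cite{PSP}. Statement (D) is local in time after the splitting. It does not cover continuous distributions of angular momentum, or the degenerate cases with three or more species excluded in Section \ref{split}. A brane tension violates (\ref{energycond}), so (A) does not rule out thick versions of the unstable brane-worlds of \cite{R}.

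\section{Concluding Remarks}
\label{concluding}

We have shown that stability against separation of constituents governs the relation between thin shells and smooth spacetimes. In Section \ref{necessary} we proved that it is necessary for a thin shell limit under the conditions (\ref{energycond}), and that the dominant energy condition alone is not enough for this conclusion. In Section \ref{vlasov} we extended it to the criterion (\ref{criterion}), which characterizes the collisionless shells that are Einstein--Vlasov limits and, in its strict form, implies nonlinear stability. In Section \ref{split} we followed the smooth solutions past the loss of stability and identified the splitting solution they select. Whether a unique limit persists for continuous distributions, and through later collisions of the fragments, remains open.

\end{document}
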